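\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\dP}{\overline{\delta}_{\mathcal{P}}}

\begin{document}

\title[A short proof of the escape of mass inequality]{A short proof of the escape of mass inequality for geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Riquelme and Velozo: for the geodesic flow of a geometrically finite manifold, the entropy lost in a vague limit is at most the mass lost times the largest parabolic critical exponent. A single countable partition computes the entropy of every invariant measure, and the parabolic Poincar\'e series bound the entropy of its tail. No dynamical balls, Gibbs measures or ergodic theorems are needed. The argument also applies to the pressure of bounded H\"older potentials.
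\end{abstract}

\maketitle

\section{Introduction}

On a closed negatively curved manifold, the entropy of the geodesic flow is an upper semicontinuous function of the invariant measure. When the manifold has cusps, part of the mass of a sequence of invariant measures can go to infinity and take some entropy with it. Riquelme and Velozo \cite{RV} found the sharp bound for this loss. Our goal is to derive their bound from the basic formulas of entropy theory.

Let $M=\tM/\Gamma$ be a complete Riemannian manifold with pinched negative sectional curvature, and let $(g_t)$ be the geodesic flow on $T^1M$. Write $\delta_G$ for the critical exponent of a subgroup $G$ of $\Gamma$, and set
$$\dP=\sup\{\delta_\cP:\cP\text{ is a parabolic subgroup of }\Gamma\},$$
with $\dP=0$ if there is no such subgroup. Vague convergence of measures means convergence against continuous functions of compact support, and $\|\mu\|$ is the total mass of $\mu$.

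\begin{theorem}[{\cite[Theorem 1.1]{RV}}]\label{thm:main}
Suppose that $M$ is geometrically finite. If a sequence $(\mu_n)$ of $(g_t)$-invariant probability measures on $T^1M$ converges vaguely to $\mu$, then
$$\limsup_{n\to\infty}h_{\mu_n}(g)\le\|\mu\|\,h_{\mu/\|\mu\|}(g)+(1-\|\mu\|)\,\dP,$$
where the first term on the right is $0$ if $\mu=0$.
\end{theorem}

The statement in \cite{RV} also requires the derivatives of the curvature to be bounded. We will not use this hypothesis.

Estimates of this kind go back to Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV} for the modular surface, and to Einsiedler, Kadyrov and Pohl \cite{EKP} for rank one lattices. The proof in \cite{RV} adapts \cite{EKP}. It bounds entropy by Katok's covering numbers, uses a Gibbs measure to fix their scale, and covers the atoms of an iterated partition by dynamical balls, by induction on the excursions into the cusps. These steps are joined by the ergodic decomposition and the theorems of Birkhoff and Shannon--McMillan--Breiman. Velozo \cite{V} treats general pinched negatively curved manifolds with a partition by return times. His argument again rests on covering numbers, and it reaches non-ergodic measures through the entropy density of ergodic ones. Related inequalities are proved in \cite{GST,Mor}, and in \cite{ITV} for countable Markov shifts.

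None of these covering or approximation arguments is needed here. We partition a bounded part of $T^1M$ into sets $A_1,A_2,\dots$ according to the duration $\tau_i$ and the homotopy class of the first return, and we prove three facts.
\begin{enumerate}
\item Every finite invariant measure $\nu$ has mass $\sum_i\tau_i\,\nu(A_i)$.
\item The series $\sum_ie^{-s\tau_i}$ converges for $s>\dP$.
\item The partition computes the entropy of every invariant probability measure, ergodic or not.
\end{enumerate}
By (2), the entropy of the tail $A_{N+1},A_{N+2},\dots$ is at most $s\sum_{i>N}\tau_i\,\nu(A_i)$, up to an error that tends to zero uniformly in $\nu$. By (1), this sum becomes the escaping mass in the limit. What remains is a finite partition, and its entropy is upper semicontinuous.

The ingredients have precedents. Countable partitions of finite entropy built from return times were used by Ma\~n\'e \cite{Ma}. Sums over excursions, and their reduction to parabolic subgroups, occur in the finiteness criteria of Dal'bo, Otal and Peign\'e \cite{DOP} and of Pit and Schapira \cite{PS}. A coding by return times and deck transformations, refined by the flow coordinate, appears in the recent work of Liu and Liu \cite{LL} on measures of maximal entropy; they also use Gibbs' inequality to bound the entropy of such labels. For interval maps with infinitely many branches, it is known that the convergence exponent of a series like the one in (2) governs the semicontinuity of entropy \cite{FJLR}. The contribution of this note is to reduce Theorem \ref{thm:main} to (1)--(3) for one fixed partition, and to prove these facts directly.

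Section \ref{sec:prelim} states the classical results that we use. Section \ref{sec:tech} constructs the partition and proves (1)--(3), and Section \ref{sec:escape} deduces Theorem \ref{thm:main}. Section \ref{sec:final}, which is not needed for that proof, adds a potential.

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy}
Let $T$ be an invertible measure-preserving map of a standard probability space $(X,\nu)$. For a countable partition $\alpha$, put $\alpha^n=\bigvee_{k=0}^{n-1}T^{-k}\alpha$, and let $\alpha^\Z$ be the $\sigma$-algebra generated by all $T^k\alpha$, $k\in\Z$. We use the following textbook facts \cite{Ro,W}, in which all partitions have finite entropy.

\begin{enumerate}
\item[(E1)] \emph{Pinsker's formula.} We have
$$h_\nu(T,\alpha\vee\beta)=h_\nu(T,\alpha)+\lim_{n\to\infty}\tfrac1nH_\nu(\beta^n\mid\alpha^\Z)\le h_\nu(T,\alpha)+H_\nu(\beta).$$
\item[(E2)] \emph{The Kolmogorov--Sinai theorem.} If $(\alpha_q)$ is an increasing sequence of partitions and the $\alpha_q^\Z$ together generate all measurable sets modulo $\nu$, then $h_\nu(T,\alpha_q)\to h_\nu(T)$.
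\item[(E3)] \emph{Kac's formula.} If $\bigcup_{k\in\Z}T^kK$ has full measure and $\tau$ is the first return time to $K$, then $\int f\,d\nu=\int_K\sum_{k=0}^{\tau-1}f\circ T^k\,d\nu$ for bounded measurable $f$.
\item[(E4)] If $T$ is a homeomorphism of a compact metric space, then $\nu\mapsto h_\nu(T)$ is affine. For finite $\alpha$, the function $\nu\mapsto h_\nu(T,\alpha)=\inf_n\frac1nH_\nu(\alpha^n)$ is weak* upper semicontinuous at every measure for which the atoms of $\alpha$ have null boundary.
\end{enumerate}

We also need Gibbs' inequality. Let $\beta$ consist of countably many disjoint sets $B_i$ and the complement of their union, and let $a_i$ be real numbers with $\sum_ie^{-a_i}<\infty$. Then
\begin{equation}\label{eq:gibbs}
H_\nu(\beta)\le\sum_ia_i\,\nu(B_i)+\sum_ie^{-a_i}.
\end{equation}
Indeed, $\log x\le x-1$ gives $-p\log p\le ap+e^{-a}-p$ for $p\ge0$. Sum this over the atoms, with $a=0$ for the complement.

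\subsection{Geodesic flow on geometrically finite manifolds}
From now on $X=T^1M$ and $T=g_1$, so that $h_\nu(g)=h_\nu(T)$. \emph{Invariant} measures are invariant under the flow. Fix $o\in\tM$. For a subgroup $G$ of $\Gamma$, the series $\sum_{\gamma\in G}e^{-s\,d(o,\gamma o)}$ converges when $s>\delta_G$. The lower curvature bound gives $\dP\le\delta_\Gamma<\infty$.

For $w\in T^1\tM$, let $w(t)$ be the base point of $g_tw$, and let $w_\pm\in\partial_\infty\tM$ be the endpoints of this geodesic. Let $b_\xi(x,y)=\lim_{z\to\xi}\big(d(x,z)-d(y,z)\big)$ be the Busemann cocycle. Hopf's coordinates
$$w\mapsto\big(w_-,\,w_+,\,b_{w_+}(o,w(0))\big)$$
define a homeomorphism of $T^1\tM$ onto its image, and $g_t$ adds $t$ to the third coordinate.

Every finite invariant measure is carried by the nonwandering set $\Omega\subset X$, whose preimage in $T^1\tM$ we denote by $\tO$. We assume that $M$ is geometrically finite, and use this only through the standard decomposition into a compact part and cusps \cite{B}. There is a $\Gamma$-invariant family $\cH$ of pairwise disjoint open horoballs, possibly empty, whose stabilizers $\Gamma_H$ are parabolic subgroups, such that
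$$C=\{w(0):w\in\tO\}\setminus\bigcup_{H\in\cH}H$$
has relatively compact image in $M$.

A horoball contains no complete geodesic, since it has only one point at infinity. Also, a ball $B(o,R)$ meets only finitely many members of $\cH$, since those it meets contain disjoint unit balls inside $B(o,R+2)$.

\section{Some technical results}\label{sec:tech}

Choose open balls $B_1,\dots,B_m$ in $\tM$, each disjoint from its nontrivial $\Gamma$-translates, whose translates cover the closed $1$-neighbourhood of $C$. Put
$$D=\bigcup_{j=1}^m\Big(B_j\setminus\bigcup_{l<j}\Gamma B_l\Big),$$
and fix $R$ with $D\subset B(o,R)$. The translates of $D$ are pairwise disjoint and cover the same neighbourhood. So a point within distance $1$ of a point outside $\Gamma D$ is not in $C$. As intervals are connected, this gives:
\begin{enumerate}
\item[($*$)] Let $w\in\tO$, and let $I\subset\R$ be an interval each of whose points is within distance $1$ of an integer $k$ with $w(k)\notin\Gamma D$. Then $w(I)$ lies in a single horoball of $\cH$.
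\end{enumerate}

\begin{definition}
Let $K$ be the set of $v\in X$ that have a lift $w$, necessarily unique, with $w(0)\in D$. For an integer $\tau\ge1$ and $\gamma\in\Gamma$, let $A(\tau,\gamma)$ be the set of $v\in K$ for which this lift satisfies
$$w(1),\dots,w(\tau-1)\notin\Gamma D\quad\text{and}\quad w(\tau)\in\gamma D.$$
List those of these sets that meet $\Omega$ as $A_i=A(\tau_i,\gamma_i)$, $i=1,2,\dots$ (the list may be finite). Let $\alpha$ be the partition of $X$ into the $A_i$ and the complement of their union.
\end{definition}

Let $X_0$ be the $T$-invariant set of $v\in\Omega$ such that $T^kv\in K$ for infinitely many positive and infinitely many negative $k$. Every vector of $K\cap X_0$ lies in exactly one $A_i$, and its first return time to $K$ is $\tau_i$.

\begin{lemma}\label{lem:mass}
Every finite invariant measure $\nu$ is carried by $X_0$ and satisfies
$$\sum_i\tau_i\,\nu(A_i)=\|\nu\|\qquad\text{and}\qquad\nu(\partial A_i)=0\ \text{ for all }i.$$
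\end{lemma}

\begin{proof}
If the $T$-orbit of some $v\in\Omega$ missed $K$, then $(*)$ would put a complete geodesic in a horoball. Hence $\Omega\subset\bigcup_{k\in\Z}T^kK$. Poincar\'e recurrence now shows that $X_0$ has full measure, and (E3) with $f=1$ gives the formula for $\|\nu\|$.

Let $Z\subset X$ be the set of vectors whose lifts are based in $S=\bigcup_j\Gamma\,\partial B_j$. A geodesic meets a sphere at most twice, so each orbit is in $Z$ at only countably many times. Therefore $\nu(Z)=\int\!\int_0^1\mathbf 1_Z(g_tv)\,dt\,d\nu(v)=0$. The indicator functions of $\Gamma D$ and of each $\gamma D$ are locally constant off $S$. So $\partial A_i$ lies in the null set $\bigcup_{k=0}^{\tau_i}T^{-k}Z$.
\end{proof}

\begin{lemma}\label{lem:sum}
If $s>\dP$, then $\sum_ie^{-s\tau_i}<\infty$.
\end{lemma}

\begin{proof}
Take a vector in $A_i\cap\Omega$ and its lift $w$ with $w(0)\in D$. Since $w(\tau_i)\in\gamma_iD$, we have $|\tau_i-d(o,\gamma_io)|\le2R$. In particular, only finitely many $i$ have $\tau_i=1$, and each element of $\Gamma$ occurs at most $4R+1$ times among the $\gamma_i$.

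If $\tau_i\ge2$, then by $(*)$ the segment $w([0,\tau_i])$ lies in some $H\in\cH$. Both $H$ and $H'=\gamma_i^{-1}H$ meet $D$, which leaves finitely many possible pairs $(H,H')$. The elements of $\Gamma$ that send $H'$ to $H$ form a coset of $\Gamma_H$. Thus all but finitely many $\gamma_i$ lie in a finite union of cosets $\cP\gamma$ with $\cP$ parabolic. For each such coset,
\[
\sum_{i:\,\gamma_i\in\cP\gamma}e^{-s\tau_i}\le(4R+1)\,e^{s(2R+d(o,\gamma o))}\sum_{p\in\cP}e^{-s\,d(o,po)}<\infty.\qedhere
\]
\end{proof}

The partition $\alpha$ need not be a generator. However, the itinerary of a vector determines its geodesic, and the position along that geodesic carries no entropy.

\begin{proposition}\label{prop:entropy}
For every invariant probability measure $\nu$, we have $H_\nu(\alpha)<\infty$ and $h_\nu(g)=h_\nu(T,\alpha)$.
\end{proposition}

\begin{proof}
Finiteness follows from the two lemmas and \eqref{eq:gibbs}, with $a_i=s\tau_i$ for any $s>\dP$. For the equality we work on $X_0$.

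\smallskip
\noindent\underline{Step 1:} \emph{the itinerary determines the geodesic.}
For $v\in X_0$, let $\tilde v$ be the lift with $\tilde v(l)\in D$, where $l\ge0$ is the least integer such that $T^lv\in K$. Then $g_1\tilde v=c(v)\,\widetilde{Tv}$, where $c=\gamma_i$ on $A_i$ and $c=\mathrm{id}$ off $K$. Iterating in both directions, we get
\begin{equation}\label{eq:cocycle}
g_k\tilde v=c_k(v)\,\widetilde{T^kv}\qquad(k\in\Z),
\end{equation}
where each $c_k:X_0\to\Gamma$ is $\alpha^\Z$-measurable. If $k'\ge k$ is the least integer with $T^{k'}v\in K$, then $\tilde v(k')\in c_k(v)D$, so $d(\tilde v(k'),c_k(v)o)\le R$. As $k\to\pm\infty$ we have $k'\to\pm\infty$, and hence $c_k(v)o\to\tilde v_\pm$. So the endpoints $\tilde v_\pm$ are $\alpha^\Z$-measurable functions of $v$.

Let $u(v)=b_{\tilde v_+}(o,\tilde v(0))$ be the third Hopf coordinate of $\tilde v$. Then $\alpha^\Z$ and $u$ together generate the Borel $\sigma$-algebra of $X_0$. Moreover, \eqref{eq:cocycle} gives
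$$u(T^kv)=b_{\tilde v_+}\big(c_k(v)o,\tilde v(k)\big)=u(v)+k+b_{\tilde v_+}\big(c_k(v)o,o\big).$$
Hence all the differences $u\circ T^k-u\circ T^j$ are $\alpha^\Z$-measurable.

\smallskip
\noindent\underline{Step 2:} \emph{the coordinate $u$ adds no entropy.}
For $r\in\R$, let $\eta_r$ be the partition into $\{u>r\}$ and $\{u\le r\}$. The partition $\eta_r^n$ records which of the numbers $u(v),\dots,u(T^{n-1}v)$ exceed $r$. By Step 1, the order of these numbers is $\alpha^\Z$-measurable, so it is enough to know how many of them exceed $r$. Explicitly, if $L(v)$ of them do, then for $0\le k<n$,
$$u(T^kv)>r\iff\#\{0\le j<n:u(T^jv)\ge u(T^kv)\}\le L(v).$$
Since $L$ takes at most $n+1$ values, $H_\nu(\eta_r^n\mid\alpha^\Z)\le\log(n+1)$.

Enumerate the rationals as $r_1,r_2,\dots$ and put $\zeta_q=\eta_{r_1}\vee\dots\vee\eta_{r_q}$. Then $H_\nu(\zeta_q^n\mid\alpha^\Z)\le q\log(n+1)$, so (E1) gives $h_\nu(T,\alpha\vee\zeta_q)=h_\nu(T,\alpha)$ for every $q$. By Step 1 and (E2), the left side tends to $h_\nu(T)$ as $q\to\infty$.
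\end{proof}

\section{Escape of mass}\label{sec:escape}

We now split $\alpha$ into a finite part and a tail.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $s>\dP$ and $N\ge1$. Let $\alpha_N$ consist of the $A_i$ with $i\le N$ and the complement of their union. Define $\beta_N$ in the same way from the $A_i$ with $i>N$, so that $\alpha=\alpha_N\vee\beta_N$. For any invariant probability measure $\nu$, Proposition \ref{prop:entropy} with (E1), then \eqref{eq:gibbs}, and then Lemma \ref{lem:mass} give
\begin{equation}\label{eq:key}
\begin{split}
h_\nu(g)&\le h_\nu(T,\alpha_N)+H_\nu(\beta_N)\\
&\le h_\nu(T,\alpha_N)+s\sum_{i>N}\tau_i\,\nu(A_i)+\sum_{i>N}e^{-s\tau_i}\\
&=h_\nu(T,\alpha_N)+s\Big(1-\sum_{i\le N}\tau_i\,\nu(A_i)\Big)+\sum_{i>N}e^{-s\tau_i}.
\end{split}
\end{equation}

We apply this to $\nu=\mu_n$. The vague limit $\mu$ is a finite invariant measure, so the relatively compact sets $A_i$ have $\mu$-null boundaries, and $\mu_n(A_i)\to\mu(A_i)$.

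To handle the first term, extend $T$ to a homeomorphism of the one-point compactification $X\cup\{\infty\}$, and add the fixed point $\infty$ to the complementary atom of $\alpha_N$. On this space $\mu_n$ converges weak* to $\hat\mu=\mu+(1-\|\mu\|)\Delta_\infty$, where $\Delta_\infty$ is the Dirac mass at $\infty$. The atoms of $\alpha_N$ have $\hat\mu$-null boundaries, so (E4) gives
\begin{equation}\label{eq:finite}
\limsup_{n\to\infty}h_{\mu_n}(T,\alpha_N)\le h_{\hat\mu}(T,\alpha_N)\le h_{\hat\mu}(T)=\|\mu\|\,h_{\mu/\|\mu\|}(g).
\end{equation}
Therefore
$$\limsup_{n\to\infty}h_{\mu_n}(g)\le\|\mu\|\,h_{\mu/\|\mu\|}(g)+s\Big(1-\sum_{i\le N}\tau_i\,\mu(A_i)\Big)+\sum_{i>N}e^{-s\tau_i}.$$
As $N\to\infty$, the expression in parentheses tends to $1-\|\mu\|$ by Lemma \ref{lem:mass}, and the last sum tends to $0$ by Lemma \ref{lem:sum}. Letting $s$ decrease to $\dP$ finishes the proof.
\end{proof}

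\section{Final remarks}\label{sec:final}

In \cite{RV}, Theorem \ref{thm:main} is extended to the pressure of potentials that vanish at infinity. Gou\"ezel, Schapira and Tapie \cite[Introduction]{GST}, following \cite[Conjecture 5.5]{V}, ask for such an inequality for more general potentials and manifolds. For bounded H\"older potentials on geometrically finite manifolds, it is enough to change the weights in \eqref{eq:gibbs}.

Let $F:X\to\R$ be bounded, with H\"older continuous lift $\widetilde F$ to $T^1\tM$, and write $\int_x^y$ for the integral along the geodesic segment from $x$ to $y$. We use the standard distortion estimate \cite[Lemma 3.2]{PPS}: moving $x$ and $y$ by at most $r$ changes $\int_x^y\widetilde F$ by at most a constant depending only on $r$, $F$ and $M$. Let $\dP^F$ be the supremum, over parabolic subgroups $\cP$ of $\Gamma$, of the critical exponents of the series $\sum_{p\in\cP}\exp\int_o^{po}(\widetilde F-s)$.

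\begin{theorem}
In the setting of Theorem \ref{thm:main}, suppose that $M$ has a cusp and let $F$ be as above. Then
$$\limsup_{n\to\infty}\Big(h_{\mu_n}(g)+\int F\,d\mu_n\Big)\le\|\mu\|\,h_{\mu/\|\mu\|}(g)+\int F\,d\mu+(1-\|\mu\|)\,\dP^F.$$
\end{theorem}

\begin{proof}
Fix $s>\dP^F$, and put $\varphi_i(v)=\int_0^{\tau_i}(s-F(g_tv))\,dt$ and $a_i=\inf_{A_i}\varphi_i$. Suppose that $\gamma_i=p\gamma$ lies in one of the finitely many cosets $\cP\gamma$ from the proof of Lemma \ref{lem:sum}. By the distortion estimate, $a_i-\int_o^{po}(s-\widetilde F)$ is bounded independently of $i$. As in that proof, it follows that $\sum_ie^{-a_i}<\infty$.

For every finite invariant $\nu$, (E3) applied to $f=\int_0^1(s-F\circ g_t)\,dt$ gives
\begin{equation}\label{eq:kacF}
\sum_i\int_{A_i}\varphi_i\,d\nu=s\|\nu\|-\int F\,d\nu.
\end{equation}
Use the weights $a_i$ in place of $s\tau_i$ in the second line of \eqref{eq:key}. Since $a_i\,\mu_n(A_i)\le\int_{A_i}\varphi_i\,d\mu_n$, we obtain from \eqref{eq:kacF} that
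$$h_{\mu_n}(g)+\int F\,d\mu_n\le h_{\mu_n}(T,\alpha_N)+s-\sum_{i\le N}\int_{A_i}\varphi_i\,d\mu_n+\sum_{i>N}e^{-a_i}.$$
Each $\varphi_i\mathbf 1_{A_i}$ is bounded, compactly supported and continuous $\mu$-almost everywhere, so its $\mu_n$-integral tends to its $\mu$-integral. Let $n\to\infty$ using \eqref{eq:finite}, then let $N\to\infty$ using \eqref{eq:kacF} for $\mu$, and finally let $s$ decrease to $\dP^F$.
\end{proof}

\begin{thebibliography}{ELMV}

\bibitem[B]{B} B. H. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. \textbf{77} (1995), 229--274.

\bibitem[DOP]{DOP} F. Dal'bo, J.-P. Otal and M. Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. \textbf{118} (2000), 109--124.

\bibitem[EKP]{EKP} M. Einsiedler, S. Kadyrov and A. Pohl, \emph{Escape of mass and entropy for diagonal flows in real rank one situations}, Israel J. Math. \textbf{210} (2015), 245--295.

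\bibitem[ELMV]{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. \textbf{58} (2012), 249--313.

\bibitem[FJLR]{FJLR} A.-H. Fan, T. Jordan, L. Liao and M. Rams, \emph{Multifractal analysis for expanding interval maps with infinitely many branches}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1847--1870.

\bibitem[GST]{GST} S. Gou\"ezel, B. Schapira and S. Tapie, \emph{Pressure at infinity and strong positive recurrence in negative curvature}, with an appendix by F. Riquelme, arXiv:2007.08816.

\bibitem[ITV]{ITV} G. Iommi, M. Todd and A. Velozo, \emph{Escape of entropy for countable Markov shifts}, arXiv:1908.10741.

\bibitem[LL]{LL} F. Liu and X. Liu, \emph{Measures of maximal entropy for geodesic flows on noncompact manifolds of nonpositive curvature}, arXiv:2610.37439.

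\bibitem[Ma]{Ma} R. Ma\~n\'e, \emph{A proof of Pesin's formula}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 95--102.

\bibitem[Mo]{Mor} R. Mor, \emph{Excursions to the cusps for geometrically finite hyperbolic orbifolds, and equidistribution of closed geodesics in regular covers}, arXiv:2003.10797.

\bibitem[PPS]{PPS} F. Paulin, M. Pollicott and B. Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque \textbf{373} (2015).

\bibitem[PS]{PS} V. Pit and B. Schapira, \emph{Finiteness of Gibbs measures on noncompact manifolds with pinched negative curvature}, Ann. Inst. Fourier \textbf{68} (2018), 457--510.

\bibitem[RV]{RV} F. Riquelme and A. Velozo, \emph{Escape of mass and entropy for geodesic flows}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 446--473; arXiv:1610.04683.

\bibitem[Ro]{Ro} V. A. Rokhlin, \emph{Lectures on the entropy theory of measure-preserving transformations}, Russian Math. Surveys \textbf{22} (1967), no.~5, 1--52.

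\bibitem[V]{V} A. Velozo, \emph{Thermodynamic formalism and the entropy at infinity of the geodesic flow}, arXiv:1711.06796.

\bibitem[W]{W} P. Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\end{thebibliography}

\end{document}
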